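\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defrem}[theorem]{Definition/Remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sO}{\mathsf O}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\ #3&#4\end{pmatrix}}
\newcommand{\subs}[2]{\medskip\noindent #1) \textit{#2}\par\nopagebreak\smallskip}

\title[Lifting of abelian varieties with an automorphism]
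{Lifting of abelian varieties with an automorphism\\[4pt]
{\small The analogue of the Oort Conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask for which $N$ every automorphism of order $N$ of a principally
polarized abelian variety in characteristic $p$ lifts to characteristic
zero. Apart from the case $(p,N)=(2,4)$, which we leave open, the answer is:
$N$ is prime to $p$, or divides $p(p-1)$ or $p(p+1)$. The liftings exist over
an explicit ring which does not depend on $N$ or on the dimension.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the counterpart of the Oort Conjecture for abelian
varieties. Let $k$ be an algebraically closed field of characteristic $p>0$,
and $W=W(k)$ its ring of Witt vectors. By a \emph{triple} $(A,\lambda,\sigma)$
we mean an abelian scheme $A$ with a principal polarization $\lambda$ and an
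automorphism $\sigma$ preserving $\lambda$. Over a field, such a $\sigma$ has
finite order. A triple over $k$ \emph{lifts} if it is the special fiber of a
triple over a local domain of characteristic zero with residue field $k$.

The Oort Conjecture, proved by \textsc{Obus--Wewers} \cite{OW} and
\textsc{Pop} \cite{Po}, implies that a smooth projective $k$-curve lifts to
characteristic zero together with any automorphism of finite order. By
Torelli's theorem, a triple therefore lifts whenever $(A,\lambda)$ is a
Jacobian. Whether this extends to the whole moduli space is the following
question.

\medskip
\textbf{Lifting Problem.} \textit{Does every triple over $k$ lift? If not, for
which orders of $\sigma$ does a lifting always exist?}
\medskip

\textbf{Notation:} We put $R_p:=W[u]/(u^{2p-2}+p)$, a totally ramified
extension of $W$. The \emph{order} of a triple is the order of $\sigma$, and
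$\Phi_n$ is the $n$-th cyclotomic polynomial.

\begin{theorem}\label{main}
Let $N\geq1$, and suppose that $(p,N)\neq(2,4)$. The following are equivalent:
\begin{itemize}
\item[i)] Every triple of order $N$ over $k$ lifts.
\item[ii)] $N$ is prime to $p$, or $N$ divides $p(p-1)$, or $N$ divides $p(p+1)$.
\end{itemize}
If these conditions hold, every triple of order $N$ lifts over $R_p$.
\end{theorem}

Thus automorphisms of prime order always lift, whereas the analogue of the
Oort Conjecture fails in every characteristic, already over
$\overline\FF_p$. For odd $p$ the answer is complete. We do not decide the case
$(p,N)=(2,4)$. Concerning the dimension, one has:

\begin{theorem}\label{dim}
The following hold:
\begin{itemize}
\item[1)] Every triple of dimension $g\leq3$ lifts.
\item[2)] If $p\geq5$, every triple of dimension $g<2p$ lifts over $R_p$.
\item[3)] If $p\equiv\pm2\pmod 5$, there are non-liftable triples in every
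dimension $g\geq2p$.
\end{itemize}
In particular, all $g$-dimensional triples lift in all characteristics if and
only if $g\leq3$.
\end{theorem}

Part 1) is a direct consequence of \cite{OW}, \cite{Po}. It is included to show
that the four-dimensional examples in characteristic $2$ are as small as possible.

\medskip
\textbf{Historical Note}: Elliptic curves lift with any one endomorphism by
\textsc{Deuring} \cite{De}, and polarized abelian varieties lift by
\textsc{Mumford} and \textsc{Norman--Oort} \cite{NO}. The lifting problems for
curves with automorphisms and for abelian varieties with endomorphisms are
discussed side by side in \textsc{Oort} \cite{Oo1}. See \textsc{Sekiguchi}
\cite{Se} for wild ramification in the two moduli spaces. For curves, order $p$
was treated by \textsc{Oort--Sekiguchi--Suwa} \cite{OSS}, and Theorem
\ref{main} contains the analogue of their theorem.

Besides Jacobians, triples are classically known to lift when $A$ is ordinary
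(by the canonical lifting) and when the order is prime to $p$ (the fixed locus
of $\sigma$ in the deformation space is then smooth). If $\ZZ_p[\sigma]$ is a
maximal order, the question belongs to the theory of PEL moduli spaces, see
\textsc{Yu} \cite{Yu} and \textsc{Pappas--Rapoport} \cite{PR}. That theory does
not cover the order $\ZZ_p[x]/(x^p-1)$. In the negative direction,
\textsc{Oort} \cite{Oo2} used families of $\alpha_p$-quotients to find abelian
varieties without CM liftings. \textsc{Chai--Conrad--Oort} \cite{CCO} study an
abelian surface with a non-liftable action of $\ZZ[\zeta_5]$, for
$p\equiv\pm2\pmod5$. That action preserves no principal polarization, but
surfaces of this kind are an ingredient of our examples for Theorem
\ref{dim},~3). We know of no earlier lifting theorem for all triples of order
$p$, and of no earlier non-liftable triple.

\medskip
\textbf{About the proof}: There are two independent parts. For the liftings,
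Breuil--Kisin theory reduces us to deforming the linearized Frobenius of the
Dieudonn\'e module over $W[[u]]$. Once we forget that its source is the
Frobenius twist of its target, this map decomposes into pieces from a finite
list. In Key Lemma \ref{key1} we deform the pieces by splitting a multiple zero
$\pi^d$ into $d$ simple zeros, as in the splitting models of \cite{PR}. The
issue is to do so compatibly with the gluing between the parts on which the
automorphism of order $p$ acts trivially and non-trivially. For the
counterexamples, Key Lemma \ref{key2} provides families of triples in
characteristic $p$ with more moduli than exist in characteristic zero. They are
built by the method of \textsc{Moret-Bailly} \cite{MB}.

\section{Recalling some standard facts}

We set $e:=p-1$, $\fS:=W[[u]]$ and $\cE:=p+u^{2e}$, so that $R_p=\fS/(\cE)$.
The Frobenius $\varphi$ of $W$ is extended to $\fS$ by $\varphi(u)=u^p$.

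\subs{A}{Breuil--Kisin modules}

The following is due to \textsc{Kisin} \cite{Ki} for $p>2$. For all $p$ see
\textsc{Lau} \cite{La}, and \cite[Theorem 2.12]{KM} (Theorem 1.12 in the arXiv
version).

\begin{fact}\label{BK}
The category of $p$-divisible groups over $R_p$ is anti-equivalent to that of
finite free $\fS$-modules $\fM$ with a linear map
$\tilde f:\varphi^*\fM\to\fM$ whose cokernel is killed by $\cE$. The Cartier
dual corresponds to $\fM^\vee$ with the transpose of $\cE\tilde f^{-1}$. The
contravariant Dieudonn\'e module of the special fiber is
$\varphi^*(\fM/u\fM)$, functorially and compatibly with duality.
\end{fact}

Let $(A,\lambda,\sigma)$ be a triple over $k$. Define the Dieudonn\'e module
$M$ by $\varphi^*M=H^1_{\rm cris}(A/W)$, put $M':=\varphi^*M$, and let
$f:M'\to M$ be the linearized Frobenius. Both $M$ and $M'$ carry an action of
$\sigma$ and a perfect invariant alternating form. The map $f$ is equivariant,
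and $\pr{fx}{fy}=p\pr xy$.

\begin{lemma}\label{crit}
Suppose that there is a $\sigma$-equivariant $\fS$-linear map
$\tilde f:M'\otimes_W\fS\to M\otimes_W\fS$ with $\tilde f\equiv f\pmod u$ and
$\pr{\tilde fx}{\tilde fy}=\cE\pr xy$. Then $(A,\lambda,\sigma)$ lifts over $R_p$.
\end{lemma}

\begin{proof}
The adjoint of $\tilde f$ is $\cE\tilde f^{-1}$, so $\cE$ kills the cokernel of
$\tilde f$. Fact \ref{BK}, applied to $\fM=M\otimes\fS$, gives a lifting of
$A[p^\infty]$ over $R_p$ to which $\sigma$ and $\lambda$ extend. By the
Serre--Tate theorem we get a formal abelian scheme with liftings of $\sigma$
and $\lambda$. The identities $\lambda^\vee=\lambda$ and
$\sigma^\vee\lambda\sigma=\lambda$ persist by rigidity of homomorphisms. The
lifting of $\lambda$ is thus a polarization, and Grothendieck's existence
theorem algebraizes the formal triple.
\end{proof}

\subs{B}{Lattices for the cyclic group of order $p$}

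Let $\Lambda:=W[\tau]/(\tau^p-1)$ and $O:=W[\zeta_p]$. We choose a uniformizer
$\pi$ of $O$ with $\pi^e=-p$. (For $p=2$ one has $O=W$, $\zeta_p=-1$,
$\pi=-2$.) Via $\tau\mapsto(1,\zeta_p)$ we identify
\[
\Lambda=\{(a,b)\in W\times O\mid a\text{ and }b\text{ have the same image in }k\},
\]
and view $W$ and $O$ as $\Lambda$-modules through the two projections.

A \emph{$\Lambda$-lattice} is a $\Lambda$-module $L$ which is finite free over
$W$. Write $L[1/p]=V_0\oplus V_1$ according to the two factors. Let $L^i$ be
the projection of $L$ to $V_i$, and $L_i:=L\cap V_i$. Then
\[
Q(L):=L/(L_0\oplus L_1)\cong L^0/L_0\cong L^1/L_1
\]
is a $k$-vector space, because $(p,0)$ and $(0,\pi)$ lie in $\Lambda$, and
$L=L^0\times_{Q(L)}L^1$. We put
\[
c(L):=\dim_kQ(L).
\]
By flatness, $L\otimes\fS$ is the fiber product of $L^0\otimes\fS$ and
$L^1\otimes\fS$ over $Q(L)[[u]]$. Hence linear maps
$L'^{\,i}\otimes\fS\to L^i\otimes\fS$, $i=0,1$, \emph{glue} to a map
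$L'\otimes\fS\to L\otimes\fS$ if they induce one and the same map
$Q(L')[[u]]\to Q(L)[[u]]$.

A \emph{marked basis} of $L^0$ over $W$, or of $L^1$ over $O$, is a basis in
which some vectors, the marked ones, map to a basis of $Q(L)$, and the others
map to $0$. Marked bases of $L^0$ and $L^1$ which induce the same basis of
$Q(L)$ give the classical decomposition (see \textsc{Reiner} \cite{Re})
\[
L\cong\Lambda^{c(L)}\oplus W^a\oplus O^b.
\]
Each of $\Lambda$, $W$, $O$ is isomorphic to its $W$-dual and to its Frobenius
twist. Therefore
\begin{equation}\label{cdual}
c(L^\vee)=c(L)=c(\varphi^*L).
\end{equation}
The decomposition also shows that $x\in L$ has non-zero image in $Q(L)$ if and
only if $\rho(x)=1$ for some $\Lambda$-linear map $\rho:L\to\Lambda$.

\subs{C}{Cyclotomic complex multiplication}

The \emph{characteristic polynomial} of a triple is that of $\sigma$. It has
degree $2\dim A$, and is a product of cyclotomic polynomials.

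\begin{lemma}\label{CM}
For each $n\geq3$ there is a triple $J_n$ over $k$ with characteristic
polynomial $\Phi_n$. It can be chosen non-ordinary in each of the following cases:
\begin{itemize}
\item[a)] $-1$ is a power of $p$ modulo the prime-to-$p$ part of $n$.
\item[b)] $n$ is a prime power, prime to $p$, and $p\not\equiv1\pmod n$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the theory of \cite{Sh}. Let $K=\QQ(\zeta)$ with $\zeta=\zeta_n$, let
$K^+$ be its maximal real subfield, and $\psi$ the minimal polynomial of
$\zeta+\zeta^{-1}$. The inverse different of $K$ is generated by the purely
imaginary element $\xi=\big((\zeta-\zeta^{-1})\psi'(\zeta+\zeta^{-1})\big)^{-1}$.
Let $\mathfrak a$ be a fractional ideal and $a\in K^+$ with
$a\,\mathfrak a\bar{\mathfrak a}=(1)$, for instance $\mathfrak a=(1)$, $a=1$.
Then ${\rm Tr}(a\xi x\bar y)$ is a $\zeta$-invariant principal polarization on
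$\mathbb C^\Sigma/\mathfrak a$, where the CM type $\Sigma$ is determined by the
signs of the imaginary parts of the conjugates of $a\xi$. This variety has
potentially good reduction, and we let $J_n$ be the reduction. By the
Shimura--Taniyama formula, $J_n$ is ordinary only if $\Sigma$ is stable under
the decomposition group of $p$ in $(\ZZ/n)^\times$.

In case a) that group contains $-1$, so no CM type is stable. In case b),
$K|K^+$ is ramified at a finite prime. By class field theory, the norm from the
class group of $K$ to the narrow class group of $K^+$ is then surjective. So $a$
can be given arbitrary signs, and every CM type occurs. Finally, not every CM
type is stable under $p$: if $\Sigma$ is stable, replacing one $j\in\Sigma$ by
$-j$ gives a type which contains $pj$ but not $j$.
\end{proof}

From now on $J_n$ is chosen non-ordinary in cases a) and b).

\section{Deforming the Frobenius}

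\begin{defrem}
A \emph{pair} is a $\Lambda$-linear map $\cF=(f:L'\to L)$ of $\Lambda$-lattices
such that $f[1/p]$ is bijective and $v:=pf^{-1}$ maps $L$ to $L'$. Morphisms of
pairs are commutative squares. No identification of $L'$ with a twist of $L$ is
part of the data. The \emph{defect} of $\cF$ is $c(L')-c(L)$.

A \emph{deformation} of $\cF$ is a $\Lambda\otimes\fS$-linear map
$\tilde f:L'\otimes\fS\to L\otimes\fS$ with $\tilde f\equiv f\pmod u$, such that
$\tilde v:=\cE\tilde f^{-1}$ maps $L\otimes\fS$ to $L'\otimes\fS$.

A \emph{symplectic pair} is a pair with perfect $\tau$-invariant alternating
$W$-bilinear forms on $L'$ and $L$ such that $\pr{fx}{fy}=p\pr xy$, or
equivalently $\pr{fx}y=\pr x{vy}$. A deformation of it is \emph{symplectic} if
$\pr{\tilde fx}{\tilde fy}=\cE\pr xy$.

The dual of $\cF$ is $\cF^\vee:=(v^t:L'^{\,\vee}\to L^\vee)$, and has the same
defect as $\cF$. The standard alternating forms make
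$H(\cF):=\cF\oplus\cF^\vee$ a symplectic pair. Every deformation $\tilde f$ of
$\cF$ gives a symplectic deformation $\tilde f\oplus\tilde v^t$ of $H(\cF)$.
\end{defrem}

\begin{keylemma}\label{key1}
The following hold:
\begin{itemize}
\item[1)] Every pair of defect zero has a deformation.
\item[2)] Every symplectic pair of defect zero has a symplectic deformation.
\end{itemize}
\end{keylemma}

Part 1) is proved in subsections A) and B), and part 2) in C) and D).

\subs{A}{A normal form for pairs}

\begin{lemma}\label{list}
Every pair is a direct sum of pairs from the following list: the
multiplications by $1$ and by $p$ on $W$ and on $\Lambda$, denoted $(W,1)$,
$(W,p)$, $(\Lambda,1)$, $(\Lambda,p)$, and
\[
\begin{array}{llll}
\sO_d:&O\to O,&b\mapsto\pi^db,&0\leq d\leq e,\\[2pt]
\sA_d:&\Lambda\to W\oplus O,&(a,b)\mapsto(a,\pi^db),&0\leq d\leq e-1,\\[2pt]
\sB_d:&W\oplus O\to\Lambda,&(a,b)\mapsto(pa,\pi^db),&1\leq d\leq e,\\[2pt]
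\sC_d:&\Lambda\oplus W\to\Lambda\oplus W,\quad&
\big((a,b),a'\big)\mapsto\big((pa',\pi^db),a\big),\quad&1\leq d\leq e-1.
\end{array}
\]
\end{lemma}

\begin{proof}
Suppose that the induced map $Q(f):Q(L')\to Q(L)$ is non-zero. Then there are
$x\in L'$ and $\rho:L\to\Lambda$ with $\rho(fx)=1$. The vectors $x$, $fx$ define
a morphism $(\Lambda,1)\to\cF$, and $(\rho f,\rho)$ is a retraction of it.
Likewise, if $Q(v)\neq0$, then $(\Lambda,p)$ splits off. By induction on the
rank we may assume that $Q(f)=0$ and $Q(v)=0$, that is,
\begin{equation}\label{zero}
f(L'^{\,i})\subset L_i,\qquad v(L^i)\subset L'_i\qquad(i=0,1).
\end{equation}

Put $(\pi_0,e_0)=(p,1)$ and $(\pi_1,e_1)=(\pi,e)$. The chains
$L^i\supset L_i\supset\pi_iL^i$ and
$fL'^{\,i}\supset fL'_i\supset\pi_ifL'^{\,i}$ define two simplices in the
building of ${\rm GL}(V_i)$, and any two simplices lie in a common apartment.
In other words, $V_i$ has a decomposition into lines which splits all these
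lattices. So there are marked bases $(x_j)$ of $L'^{\,i}$ and $(y_j)$ of $L^i$
with $fx_j=\pi_i^{d_j}y_j$ and $0\leq d_j\leq e_i$. By \eqref{zero},
\[
y_j\text{ marked}\ \Rightarrow\ d_j\geq1,\qquad\quad
x_j\text{ marked}\ \Rightarrow\ d_j\leq e_i-1.
\]

For $i=0$ it follows that $x_j$ and $y_j$ are never both marked, that $d_j=0$
if $x_j$ is marked, and that $d_j=1$ if $y_j$ is marked. We may therefore apply
an arbitrary invertible matrix over $W$ simultaneously to the marked $x_j$ and
their partners $y_j$. Independently, we may do the same with the marked $y_j$
and their partners. In this way we arrange that the bases of $Q(L')$ and $Q(L)$
obtained for $i=0$ agree with those obtained for $i=1$.

Now $\cF$ decomposes. An index $j$ for $i=1$ gives a summand $\sO_{d_j}$,
$\sA_{d_j}$, $\sB_{d_j}$ or $\sC_{d_j}$ according as neither vector, only $x_j$,
only $y_j$, or both vectors are marked. An index for $i=0$ with neither vector
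marked gives $(W,1)$ or $(W,p)$.
\end{proof}

\subs{B}{Explicit deformations}

The pairs $\sA_d$ have defect $1$, the pairs $\sB_d$ have defect $-1$, and the
other members of the list have defect $0$. To prove Key Lemma \ref{key1},~1),
it suffices to deform the latter and the sums $\sA_d\oplus\sB_{d'}$.

Let $\eta_1,\dots,\eta_e\in\ZZ_p$ be the $e$-th roots of unity, and set
\[
P_d:=\prod_{j=1}^d(\pi-\eta_ju^2)\in O[u],\qquad
\gamma_d:=\prod_{j=1}^d(-\eta_j)\in\ZZ_p^\times\qquad(0\leq d\leq e).
\]
Then $P_d\equiv\pi^d\pmod u$ and $P_d\equiv\gamma_du^{2d}\pmod\pi$. Further,
$P_e=\pi^e-u^{2e}=-\cE$ and $\gamma_e=-1$. Thus multiplication by $1$, by $p$,
and by $\pi^d$ deform to multiplication by $1$, $\cE$, and $P_d$. This disposes
of the first four pairs and of $\sO_d$.

In the two remaining cases $c(L')=c(L)=1$. We write maps as matrices acting on
columns, with the marked vector first. A matrix over $\fS$ and a matrix over
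$O[[u]]$ then glue if their upper left entries have the same image in $k[[u]]$
and the other entries of their first rows have image $0$. For
$\alpha\in W^\times u^j$ with $0<j<2e$, put $\beta:=u^{2e}/\alpha$ and
\[
S(\alpha):=\mat\alpha p1{-\beta}.\qquad\text{Then}\quad
S(\alpha)S(\beta)=\cE,\quad S(\alpha)\equiv\mat0p10\pmod u.
\]
In both cases, the last matrix is the component $L'^{\,0}\to L^0$ of $f$.

\smallskip
\underline{Case 1}: $\cF=\sC_d$. Take $\alpha=\gamma_du^{2d}$. Then $S(\alpha)$
and $P_d$ glue to a map $\tilde f$ which reduces to $f$. Since
$\cE/P_d\equiv\beta\pmod\pi$, also $S(\beta)$ and $\cE/P_d$ glue. They give $\tilde v$.

\smallskip
\underline{Case 2}: $\cF=\sA_d\oplus\sB_{d'}$. Both lattices are
$\Lambda\oplus W\oplus O$. The component $L'^{\,1}\to L^1$ of $f$ is the
reduction modulo $u$ of
\[
G:=\mat{P_{d'-1}}00{P_d}\mat u\pi1{\eta_eu}\equiv\mat0{\pi^{d'}}{\pi^d}0.
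\]
From $\cE=P_{e-1}\cdot(\eta_eu^2-\pi)$ we get
\[
\cE G^{-1}=\mat{\eta_eu}{-\pi}{-1}u\mat{P_{e-1}/P_{d'-1}}00{P_{e-1}/P_d},
\]
which is integral because $d,\,d'-1\leq e-1$. Take
$\alpha=\gamma_{d'-1}u^{2d'-1}$. Modulo $\pi$, the first row of $G$ is
$(\alpha,0)$. The first row of $\cE G^{-1}$ is $(\beta,0)$, since
$\eta_e\gamma_{e-1}=1$. Hence $S(\alpha)$ and $G$ glue to $\tilde f$, while
$S(\beta)$ and $\cE G^{-1}$ glue to $\tilde v$.

\smallskip
This proves Key Lemma \ref{key1},~1).

\subs{C}{Symplectic pairs for $p$ odd}

We use two standard arguments on forms in additive categories, see \cite{QSS}.

First, \emph{any two symplectic structures $b_1$, $b_2$ on a pair $\cF$ are
isomorphic}. Indeed, $b_2(x,y)=b_1(ax,y)$ for an automorphism $a$ of $\cF$ which
is self-adjoint for $b_1$. The ring $W[a]$ is finite over $W$, hence a product
of complete local rings with residue field $k$, and $a$ is a unit in it. As $p$
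is odd, $a=s^2$ with $s\in W[a]$. Then $s$ is self-adjoint, and
$b_2(x,y)=b_1(sx,sy)$.

Second, the Krull--Schmidt theorem holds for pairs, as their endomorphism rings
are finite over $W$. The members of the list in Lemma \ref{list} are
indecomposable. This is clear if $L'$ or $L$ is indecomposable. In a
decomposition of $\sC_d$ into members of the list, exactly one summand has
$V_1\neq0$. It has $c(L')=c(L)=1$ and exponent $d$ on $V_1$, with $0<d<e$, so it
is $\sC_d$ itself.

A member of the list is determined by the isomorphism types of $L'$ and $L$ and
the length of ${\rm coker}f$. For $\sO_d,\sA_d,\sB_d,\sC_d$ this length is
$d,\ d+1,\ d,\ d+1$, and the $W$-rank of $L$ is $e,\ e+1,\ e+1,\ e+2$. Duality
preserves the types of the lattices and replaces the length by the rank minus
the length. It therefore exchanges $(W,1)$ with $(W,p)$ and $(\Lambda,1)$ with
$(\Lambda,p)$, and
\[
\sO_d^\vee\cong\sO_{e-d},\qquad\sA_d^\vee\cong\sA_{e-1-d},\qquad
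\sB_d^\vee\cong\sB_{e+1-d},\qquad\sC_d^\vee\cong\sC_{e-d}.
\]
Since $e$ is even, only $\sO_{e/2}$ and $\sC_{e/2}$ are self-dual.

Now let $\cF$ be symplectic of defect zero. Then $\cF\cong\cF^\vee$, so as a pair
\[
\cF\cong\cG\oplus\cG^\vee\oplus\sC_{e/2}^{\,\epsilon}\oplus\sO_{e/2}^{\,\epsilon'},
\qquad\epsilon,\epsilon'\in\{0,1\},
\]
where $\cG$ has defect zero. The element $\nu=1+\tau+\dots+\tau^{p-1}$ is
self-adjoint, and has rank $c(L)$ on $L/pL$. Hence $\pr{\nu x}y$ is an
alternating form of rank $c(L)$ on $L/pL$, and $c(L)$ is even. It follows that
$\epsilon=0$.

By part 1), $H(\cG)$ has a symplectic deformation. In view of the uniqueness of
symplectic structures, it remains to exhibit one symplectic structure on
$\sO_{e/2}$ which has a symplectic deformation. Let $x\mapsto\bar x$ be the
$W$-automorphism of $O$ with $\bar\zeta_p=\zeta_p^{-1}$. Then $\bar\pi=-\pi$, and
$\pi^{1-e}$ generates the inverse different. So
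${\rm Tr}_{O|W}(\pi^{1-e}x\bar y)$ is perfect, alternating and $\tau$-invariant.
Number the $\eta_j$ so that $\eta_{j+e/2}=-\eta_j$. Then
\[
P_{e/2}\,\overline{P_{e/2}}=(-1)^{e/2}P_e=(-1)^{e/2+1}\cE.
\]
Give $L=O$ the above form, and $L'=O$ its multiple by $(-1)^{e/2+1}$. Then
$\sO_{e/2}$ is symplectic, and $P_{e/2}$ is a symplectic deformation of it.

\subs{D}{Symplectic pairs for $p=2$}

Here $\cE=2+u^2$, and $\tau$ is self-adjoint. On both lattices,
$h(x,y):=\pr xy+\pr x{\tau y}\tau$ is a perfect alternating $\Lambda$-bilinear
form, and $h(fx,y)=h(x,vy)$. If $Q(f)\neq0$ or $Q(v)\neq0$, there are $x\in L'$
and $y\in L$ with $h(fx,y)=h(x,vy)=1$. The unimodular planes
$\Lambda x+\Lambda vy$ and $\Lambda fx+\Lambda y$ then split off an orthogonal
summand $H\big((\Lambda,1)\big)$, which has defect zero and has a symplectic
deformation. So we may assume \eqref{zero}.

The spaces $V_0$ and $V_1$ are orthogonal, and $L^i$ is the dual lattice of
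$L_i$ in $V_i$. Hence $2\pr\cdot\cdot$ induces a non-degenerate alternating form
on $L^i/L_i=Q(L)$. The forms obtained for $i=0$ and $i=1$ have sum zero, so they
are equal. The same holds for $L'$. As the defect is zero, we can fix an
isometry $\theta:Q(L')\to Q(L)$. It suffices to deform each component
$L'^{\,i}\to L^i$ of $f$ to a similitude with multiplier $\cE$ which induces
$u\theta$ on $Q(L')[[u]]$, because the two deformations then glue.

Fix $i$. Let $X\subset L'^{\,i}$ be spanned by liftings of a basis of $Q(L')$, so
that $2\pr\cdot\cdot$ is perfect on $X$. Then $fX$ is unimodular and lies in
$L_i$, hence is an orthogonal summand of $L^i$. Its orthogonal complement
surjects onto $Q(L)$, and we choose in it a sublattice $Y$ spanned by liftings
of a basis of $Q(L)$. Then $vY\subset L'_i$ is unimodular, and
$\pr X{vY}=\pr{fX}Y=0$. We obtain
\[
L'^{\,i}=X\perp vY\perp U',\qquad L^i=Y\perp fX\perp U,\qquad fU'\subset U.
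\]
The image of $U$ in $Q(L)$ is orthogonal to all of $Q(L)$. So $U\subset L_i$,
and $U$ is unimodular. The same applies to $U'$. By the symplectic elementary
divisor theorem, $f:U'\to U$ is an orthogonal sum of maps ${\rm diag}(1,2)$
between symplectic planes. We deform these to ${\rm diag}(1,\cE)$.

Since the symplectic group is smooth, $\theta$ lifts to an isometry
$\theta:X\to Y$. Define
\[
\tilde f(x):=fx+u\,\theta x\quad(x\in X),\qquad
\tilde f(vy):=2y-u\,f\theta^{-1}y\quad(y\in Y).
\]
This reduces to $f$ modulo $u$, and induces $u\theta$ on $Q(L')[[u]]$. Using
$fX\perp Y$ we find
\begin{align*}
\pr{\tilde fx}{\tilde fx'}&=(2+u^2)\pr x{x'},\\
\pr{\tilde fvy}{\tilde fvy'}&=(4+2u^2)\pr y{y'}=(2+u^2)\pr{vy}{vy'},\\
\pr{\tilde fx}{\tilde fvy}&=2u\pr{\theta x}y-2u\pr x{\theta^{-1}y}=0.
\end{align*}
So $\tilde f$ has multiplier $\cE$, and Key Lemma \ref{key1} is proved. \qed

\section{Families with too many moduli}

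For a polynomial $P=\prod_n\Phi_n^{r_n}$ we put
\[
d(P):=\frac{r_1(r_1+2)}8+\frac{r_2(r_2+2)}8
+\sum_{n\geq3}\frac{\deg\Phi_n}2\Big\lfloor\frac{r_n^2}4\Big\rfloor.
\]
A triple over an irreducible $k$-variety $Z$, with characteristic polynomial
$P$, is called an \emph{excess family} if $\dim Z>d(P)$ and each isomorphism
class of triples occurs at only finitely many points of $Z(k)$.

\begin{keylemma}\label{key2}
Suppose that $N$ violates condition ii) of Theorem \ref{main} and that
$(p,N)\neq(2,4)$. Then there is an excess family of triples of order $N$.
Moreover, if $p\equiv\pm2\pmod5$, there is an excess family with characteristic
polynomial $\Phi_5\Phi_{5p}$.
\end{keylemma}

\subs{A}{The dimension count}

\begin{lemma}\label{count}
The general member of an excess family does not lift.
\end{lemma}

\begin{proof}
Fix $\ell\geq3$ prime to $p$. Let $\mathcal I$ be the $\ZZ_{(p)}$-scheme
classifying triples with characteristic polynomial $P$ together with a level
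$\ell$ structure, which $\sigma$ need not preserve. It is finite over the Siegel
moduli scheme, hence of finite type.

A complex triple is deformed by deforming the Hodge filtration within the
eigenspaces of $\sigma$. The eigenvalues $1$ and $-1$ contribute Siegel spaces
of genus $r_1/2$ and $r_2/2$. A conjugate pair of primitive $n$-th roots of
unity, $n\geq3$, contributes the symmetric domain of some ${\rm U}(a,b)$ with
$a+b=r_n$, which has dimension $ab$. Hence $\dim\mathcal I_\QQ\leq d(P)$. The
special fiber $\mathcal I_0$ of the Zariski closure of $\mathcal I_\QQ$ then has
dimension at most $d(P)$ as well.

A liftable triple, with any level structure, defines a point of
$\mathcal I_0$, since level structures lift \'etale locally. On the other hand,
a finite \'etale cover of $Z$ maps to $\mathcal I_k$ with finite fibers. So the
liftable members lie in a closed subset of $Z$ of dimension at most
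$d(P)<\dim Z$.
\end{proof}

\subs{B}{Blocks and their Lagrangian quotients}

In the rest of this section, Dieudonn\'e modules are covariant.

A \emph{block} is a polarized abelian variety $(B,\mu)$ over $k$ with an
automorphism $\sigma$ preserving $\mu$, such that $\ker\mu\cong\alpha_p^{2r}$
for some $r\geq0$. Let $D$ be its Dieudonn\'e module and $D^\vee\subset D[1/p]$
the dual lattice. Then $T(B):=D^\vee/D$ is killed by $F$ and $V$, and
$p\pr\cdot\cdot$ makes it a symplectic $k$-vector space on which $\sigma$ acts.
A product of blocks is a block, and its space $T$ is the orthogonal sum.

Blocks arise from triples as follows. Let $M$ be the Dieudonn\'e module of a
triple. Every $\sigma$-stable lattice $D\subset M$ with
\begin{equation}\label{block}
FD^\vee+VD^\vee\subset D
\end{equation}
is the Dieudonn\'e module of an isogenous block, which has the same
characteristic polynomial.

\begin{lemma}\label{MB}
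Let $B$ be a block with characteristic polynomial $P$. If the variety of
$\sigma$-stable Lagrangian subspaces of $T(B)$ has dimension $>d(P)$, then there
is an excess family with characteristic polynomial $P$.
\end{lemma}

\begin{proof}
Up to a Frobenius twist, $T(B)$ is the Lie algebra of $\ker\mu$. So an
irreducible variety $Z$ of $\sigma$-stable Lagrangians carries a finite flat,
$\sigma$-stable, maximal isotropic subgroup scheme $K\subset\ker\mu\times Z$.
Then $\mu$ descends to a principal polarization on $(B\times Z)/K$, see
\cite{MB} and \cite{LO}, and $\sigma$ descends as well. If
$B/K_z\cong(A,\lambda)$, then $K_z$ is the kernel of some $\psi:B\to A$ with
$\psi^\vee\lambda\psi=\mu$. There are only finitely many such $\psi$, because
${\rm Tr}(\mu^{-1}\psi^\vee\lambda\psi)$ is a positive definite quadratic form on
the lattice ${\rm Hom}(B,A)$.
\end{proof}

We need two kinds of blocks.

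\smallskip
$\bullet$ \textit{Blocks of type $\chi$}. Let $\chi\in k^\times$ with
$\chi\neq\chi^{-1}$. A block has \emph{type $\chi$} if $T(B)$ is a plane on which
$\sigma$ has the eigenvalues $\chi$ and $\chi^{-1}$. For a product of two such
blocks, the two eigenspaces are dual isotropic planes. A line in the first and
its annihilator in the second span a $\sigma$-stable Lagrangian. Hence:
\begin{equation}\label{pencil}
\text{\it A product of two blocks of type $\chi$ has a $\mathbb P^1$ of
$\sigma$-stable Lagrangians.}
\end{equation}

\begin{lemma}\label{chi}
Let $M$ be the Dieudonn\'e module of a triple, and let $\chi$ be an eigenvalue
of $\sigma$ on $M/(FM+VM)$ with $\chi^p\neq\chi^{\pm1}$. Then there is a block
of type $\chi$ with the same characteristic polynomial.
\end{lemma}

\begin{proof}
Choose a $\sigma$-stable $D$ with $FM+VM\subset D\subset M$ such that $M/D$ is a
line with eigenvalue $\chi$. Then $D^\vee/M$ is a line with eigenvalue
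$\chi^{-1}$, and the hypothesis forces $\chi\neq\chi^{-1}$. So $D^\vee/D$ is the
direct sum of two eigenlines. The operator $F$ raises eigenvalues to the $p$-th
power, and $V$ takes their $p$-th roots. Thus both vanish on $D^\vee/D$, which
is \eqref{block}.
\end{proof}

$\bullet$ \textit{Blocks from lattice chains}. Let $A$ be either $J_q$, with
$q\geq3$ a power of $p$, or a supersingular elliptic curve with an automorphism.
Let $M$ be its Dieudonn\'e module and $g=\dim A$. For $j\in\ZZ$ put
$M_j:=(\sigma-1)^jM$ in the first case, and $M_j:=F^jM$ in the second. Then
\begin{equation}\label{chain}
\dim_kM_j/M_{j+1}=1,\qquad M_j^\vee=M_{-j},\qquad FM_j=VM_j=M_{j+g}.
\end{equation}
In the first case, $M$ is free of rank one over the discrete valuation ring
$W[\zeta_q]$. So the $M_j$ are the only $\sigma$-stable lattices, and one
compares indices. In the second case one uses $FM=VM$.

Suppose now that $p=2$ or $p=3$, and let $n=2$ or $n=4$ respectively. Let
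$C\subset\FF_p^n$ be spanned by $(1,1)$, respectively by $(1,1,1,0)$ and
$(0,1,-1,1)$. Then $C=C^\perp$ for the standard scalar product. In the
Dieudonn\'e space of $A^n$, with the product polarization, let
$D_j\subset M_j^{\,n}$ be the preimage of $C\otimes_{\FF_p}(M_j/M_{j+1})$. From
$C=C^\perp$ and \eqref{chain} we get
\begin{equation}\label{code}
\dim_kD_j/D_{j+1}=n,\qquad D_j^\vee=D_{-j-1},\qquad FD_j=VD_j=D_{j+g}.
\end{equation}
Hence $D_0$ satisfies \eqref{block}, and defines a block $B(A)$ whose space
$T=D_{-1}/D_0$ has dimension $n$. For $A=J_q$ one has $(\sigma-1)D_j=D_{j+1}$, so
that $\sigma$ acts trivially on $T$. We write $E^\pm$ for a supersingular
elliptic curve with $\sigma=\pm1$.

\subs{C}{Proof of Key Lemma \ref{key2}}

Write $N=p^am$ with $p\nmid m$. By hypothesis $a\geq1$, and either
$p\not\equiv\pm1\pmod m$, or $a\geq2$. If $p=2$ and $p\equiv\pm1\pmod m$, then
$m\in\{1,3\}$. So $N$ has a divisor $N_0$ as in one of the five cases below. In
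each case we construct a block with $\sigma^{N_0}=1$ to which Lemma \ref{MB}
applies. If its order is less than $N$, then $\Phi_N\nmid P$, and we multiply the
block by $J_N$. This makes the order equal to $N$, and changes neither $T$ nor $d(P)$.

\smallskip
\underline{Case 1}: $N_0=pm$ with $p\nmid m$ and $p\not\equiv\pm1\pmod m$.

Either $p\not\equiv\pm1$ modulo some prime power dividing $m$, or $m$ has coprime
prime power divisors $q,s\geq3$ with $p\equiv-1\pmod q$ and $p\equiv1\pmod s$.
After replacing $m$ by a divisor, still with $p\not\equiv\pm1\pmod m$, we can
thus write $m=qs$ with $(q,s)=1$, where $q$ is a prime power and
$p\not\equiv1\pmod q$. (In the first alternative $s=1$.)

For a triple $A$, let $A^{(s)}$ be $A^s$ with the product polarization and with
$\sigma$ composed with the cyclic shift. Put $A_0:=J_q^{(s)}$. Its characteristic
polynomial is $\prod_{t\mid s}\Phi_{qt}$. Since $J_q$ is not ordinary, its
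quotient $M/(FM+VM)$ is non-zero, and the eigenvalues on it have order $q$. So on
the corresponding quotient for $A_0$ there is an eigenvalue $\chi$ of order $m$,
and $\chi^p\neq\chi^{\pm1}$.

If $p$ is odd, put $A_1:=J_p^{(m)}$, with characteristic polynomial
$\prod_{t\mid m}\Phi_{pt}$. As $J_p$ is not ordinary, every $m$-th root of unity
is an eigenvalue on the quotient $M/(FM+VM)$ for $A_1$. If $p=2$, let $A_1$ be
$A_0$ with $-\sigma$ in place of $\sigma$. Its characteristic polynomial is
$\prod_{t\mid s}\Phi_{2qt}$, and it has the eigenvalue $\chi$ as well.

Lemma \ref{chi} turns $A_0$ and $A_1$ into two blocks of type $\chi$. The
characteristic polynomial $P$ of their product is squarefree and prime to
$\Phi_1\Phi_2$. Hence $d(P)=0$, and we conclude by \eqref{pencil}.

If $p\equiv\pm2\pmod5$, one can instead take $A_0=J_5$ and $A_1=J_{5p}$. Both are
non-ordinary by Lemma \ref{CM},~a), and their eigenvalues in $k$ have order $5$.
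After replacing the automorphism of $J_{5p}$ by a power with exponent prime to
$5p$, Lemma \ref{chi} applies to both with the same $\chi$. This proves the last
assertion of the Key Lemma.

\smallskip
\underline{Case 2}: $p\geq5$ and $N_0=p^2$.

Both $J_p$ and $J_{p^2}$ have dimension $\geq2$. By \eqref{chain}, the lattice
$D=M_1$ defines in each of them a block for which $x:=\sigma-1$ acts on the plane
$M_{-1}/M_1$ as a non-zero nilpotent map. For the product of these blocks,
$\dim T=4$ and $\ker x={\rm im}\,x$ is Lagrangian. Thus $\pr w{xw}$ is a quadratic
form on the plane $T/\ker x$, and it vanishes at some $w\notin\ker x$. For each
$z\in\ker x$, the vectors $w+z$ and $xw$ span a $\sigma$-stable Lagrangian. These
Lagrangians are parametrized by the line $\ker x/k\,xw$, whereas
$d(\Phi_p\Phi_{p^2})=0$.

\smallskip
\underline{Case 3}: $p=3$ and $N_0=9$.

For $A=J_9$ one has $g=3$. By \eqref{code}, $D_1$ defines a block $B'$, and
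$T':=T(B')=D_{-2}/D_1$ is free of rank $4$ over $k[x]/(x^3)$, where
$x=\sigma-1$. Consider
\[
B:=B(E^+)\times B(J_3)^2\times B',\qquad P=\Phi_1^8\,\Phi_3^8\,\Phi_9^4,\qquad
d(P)=10+16+12=38.
\]
Then $T(B)=T''\perp T'$, where $T''$ has dimension $12$ and trivial action.

In odd characteristic, a unipotent element of the symplectic group is determined
up to conjugacy by its Jordan type. Hence $T'\cong X\otimes Y$, where $X$ is
symplectic of dimension $4$ with trivial action, and $Y$ is orthogonal of
dimension $3$ with a single Jordan block. For a Lagrangian $U\subset X$, the
subspace $I_U:=U\otimes xY$ is isotropic of dimension $4$. Its orthogonal in $T'$
is $I'_U=U\otimes Y+X\otimes x^2Y$, and $xI'_U=I_U$.

Every Lagrangian $K\subset T(B)$ containing $I_U$ lies in $T''\perp I'_U$. So
$xK\subset I_U\subset K$, and $K$ is $\sigma$-stable. For fixed $U$, these $K$
form the Lagrangian Grassmannian of the $16$-dimensional space
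$T''\perp I'_U/I_U$, which has dimension $36$. For general $K$, the space $K/I_U$
meets the $4$-dimensional summand $I'_U/I_U$ in $0$, and therefore projects onto
it. Then $xK=I_U$, so $K$ determines $U$. Since $U$ varies in a variety of
dimension $3$, we obtain a family of $\sigma$-stable Lagrangians of dimension
$39>38$.

\smallskip
\underline{Case 4}: $p=2$ and $N_0=8$.

Take $B:=B(E^+)\times B(E^-)\times B(J_4)\times B(J_8)$. Then $T(B)$ has
dimension $8$ and trivial action, and its Lagrangians form a variety of
dimension $10$. On the other hand, $P=\Phi_1^4\Phi_2^4\Phi_4^2\Phi_8^2$ and
$d(P)=3+3+1+2=9$.

\smallskip
\underline{Case 5}: $p=2$ and $N_0=12$.

Let $A=J_3$, a supersingular elliptic curve with an automorphism $\omega$ of
order $3$. Let $t$ be one of the automorphisms $(a,b)\mapsto(b,a)$ and
$(a,b)\mapsto(-b,a)$ of $A^2$. Both preserve the product polarization and the
lattices $D_j$. So $D_0$ defines a block with automorphism $\omega t$. Its
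characteristic polynomial is $\Phi_3\Phi_6$, respectively $\Phi_{12}$.

The plane $T=D_{-1}/D_0$ has the composition factors $M^2/D_0\cong M_0/M_1$ and
$D_{-1}/M^2\cong M_{-1}/M_0$. On these, $t$ acts trivially, and $\omega$ acts by
the two primitive cube roots of unity $\chi^{\pm1}$. So both blocks have type
$\chi$. As $d(\Phi_3\Phi_6\Phi_{12})=0$, we conclude by \eqref{pencil}.

\smallskip
Key Lemma \ref{key2} is proved. \qed

\section{Proof of Theorems \ref{main} and \ref{dim}}

\subs{A}{A lifting criterion}

Let $(A,\lambda,\sigma)$ be a triple whose order is not divisible by $p^2$.
Write $\sigma=\tau\sigma'$, where $\tau$ and $\sigma'$ are powers of $\sigma$,
$\tau^p=1$, and $\sigma'$ has order $m$ prime to $p$. We return to the notation
$f:M'\to M$ of section 2,~A). For an $m$-th root of unity $\chi\in W$, let
$M_\chi$ and $M'_\chi$ be the $\chi$-eigenspaces of $\sigma'$. They are
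$\Lambda$-lattices via $\tau$.

\begin{theorem}\label{criterion}
If $c(M_\chi)=c(M_{\chi^p})$ for all $\chi$, then $(A,\lambda,\sigma)$ lifts over $R_p$.
\end{theorem}

\begin{proof}
The map $f$ is the direct sum of the pairs $\cF_\chi=(M'_\chi\to M_\chi)$. Since
$M'_{\chi^p}=\varphi^*(M_\chi)$, the hypothesis and \eqref{cdual} show that all
these pairs have defect zero. The forms put $\cF_\chi$ in duality with
$\cF_{\chi^{-1}}$, and make it orthogonal to the other summands. So the
symplectic pair $f$ is the orthogonal sum of the symplectic pairs $\cF_\chi$ with
$\chi=\pm1$, and of one pair $H(\cF_\chi)$ for each other set
$\{\chi,\chi^{-1}\}$. We deform the former by Key Lemma \ref{key1},~2), and the
latter by applying part 1) to $\cF_\chi$. The resulting symplectic deformation
commutes with $\tau$ and respects the eigenspaces of $\sigma'$. Hence it commutes
with $\sigma$, and Lemma \ref{crit} applies.
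\end{proof}

\subs{B}{The order of the automorphism}

Suppose that $N$ satisfies condition ii) of Theorem \ref{main}. If $p\nmid N$,
then $\tau=1$ and all $c(M_\chi)$ vanish. Otherwise $N=pm$ with
$p\equiv\pm1\pmod m$, so that $\chi^p=\chi^{\pm1}$ for all $\chi$. Since
$M_{\chi^{-1}}\cong M_\chi^\vee$, we get $c(M_{\chi^p})=c(M_\chi)$ from
\eqref{cdual}. In both cases, Theorem \ref{criterion} gives a lifting over $R_p$.

If ii) fails and $(p,N)\neq(2,4)$, then Key Lemma \ref{key2} and Lemma
\ref{count} give a non-liftable triple of order $N$ over $k$. This proves
Theorem \ref{main}. \qed

\subs{C}{The dimension of the abelian variety}

We finally prove Theorem \ref{dim}.

To 1): By \textsc{Oort--Ueno} \cite{OU}, a principally polarized abelian variety
of dimension $\leq3$ over $k$ is a product of canonically polarized Jacobians of
smooth curves. These are its indecomposable factors, and $\sigma$ permutes them.
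We may treat each cycle separately. So let $A=J^s$ and
$\sigma(x_1,\dots,x_s)=(\rho x_s,x_1,\dots,x_{s-1})$, where $J$ is the Jacobian of
a curve $X$ and $\rho$ preserves its polarization. By Torelli's theorem,
$\rho=\pm\gamma_*$ for an automorphism $\gamma$ of $X$ of finite order. (In genus
one take $X=J$ and $\gamma=\rho$.) By \cite{OW} and \cite{Po}, $(X,\gamma)$ lifts
over a finite extension of $W$. The relative Jacobian lifts $(J,\rho)$, and the
same formula for $\sigma$ lifts the triple.

To 2): The order of $\sigma$ is not divisible by $p^2$, for otherwise
$2g\geq p(p-1)\geq4p$. We check the hypothesis of Theorem \ref{criterion}. Let
$\chi$ have order $n$. If $\deg\Phi_n\leq2$, then $\chi^p=\chi^{\pm1}$, and we
argue as in B). Suppose that $\deg\Phi_n\geq4$. If $M_\chi$ or $M_{\chi^p}$ had a
summand $\Lambda$, the characteristic polynomial would be divisible by
$\Phi_n\Phi_{pn}$, which has degree $p\deg\Phi_n\geq4p>2g$. Hence
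$c(M_\chi)=c(M_{\chi^p})=0$.

To 3): The excess family with $P=\Phi_5\Phi_{5p}$ from Key Lemma \ref{key2}
consists of triples of dimension $2p$. For $g=2p+h$, multiply it by the universal
family over a component of the moduli space of $h$-dimensional principally
polarized abelian varieties with level structure, and let $\sigma$ act trivially
on this factor. Both $\dim Z$ and $d(P)$ increase by $h(h+1)/2$. The two factors
of a member are the image and the kernel of $\sigma-1$, so each isomorphism class
still occurs only finitely often. Lemma \ref{count} applies. \qed

\begin{remark}
For odd $p$, every $(A,\lambda)$ over $k$ with
${\rm Aut}(A,\lambda)\neq\{\pm1\}$ is the reduction of a principally polarized
abelian variety with the same property in characteristic zero. Indeed, an
element of prime order $\ell$ in ${\rm Aut}(A,\lambda)/\{\pm1\}$ is represented by
an automorphism whose order divides $2\ell$, and this order satisfies condition
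ii) of Theorem \ref{main}. For $p=2$, the same conclusion would follow from a
positive answer in the remaining case $N=4$.
\end{remark}

\end{document}
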